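# The phase space of an arbitrary D-brane in open string field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the symplectic structure of Witten's open string field theory on solutions describing an arbitrary family of D-branes. For any regular family of solutions, in any gauge, it is a single disk correlator. For the analytic intertwining solution, where direct evaluation is singular, we find a finite symplectic potential and show that it gives the same answer. Applications include the mass of any sliding lump, the exact Born-Infeld momentum, and an infinite dimensional phase space of traveling waves. The method also gives the Ellwood invariant and Sen's formula for the energy without knowledge of the solution.

## 1 Introduction

Bernardes, Erler and Fırat recently proposed a formula for the symplectic structure of string field theory (SFT) [1], extending [2, 3]. They tested it on rolling tachyons [4], a sliding lump [5] and an electric field [6]. In [5] they boosted an analytic D0-brane solution and found $\Omega=\delta p\,\delta x_0$ with the correct mass. They also related the mass of any boosted solution to its on-shell action.

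Since then the D0-brane mass has been obtained as a central charge in the perturbative vacuum [7]. Bernardes and Poletti [8] have evaluated the Hamiltonian of [9] on the intertwining solution [10, 11] for a general target D-brane. All these results probe the symplectic structure along a symmetry, and their values are obtained from a particular solution. Here we remove both restrictions.

Consider any family of D-branes, static or time dependent, with parameters $\lambda^a$ and associated boundary marginal operators $V_a$. We show that a regular family of solutions describing these D-branes has symplectic structure

$$\Omega_{ab}=\frac1{g^2}\big\langle Q\sigma(0)\;cV_a(\theta_1)\,cV_b(\theta_2)\big\rangle_{\rm disk},\tag{1.1}$$

where $\sigma$ is the sigmoid operator which defines the time slice.

The intertwining solution is not regular in the required sense, because of a logarithmic divergence left unresolved in [5]. We treat it separately and obtain a finite symplectic potential,

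$$\vartheta_a=-\frac1{2\pi g^2}\Big\langle\big(e^{i\theta}\partial\sigma(0)+e^{-i\theta}\bar\partial\sigma(0)\big)V_a(\theta)\Big\rangle_{\rm disk}.\tag{1.2}$$

This extends the momentum of the sliding lump to the momentum conjugate to any modulus of any D-brane. We prove that $\delta\vartheta$ equals (1.1), and that a change of time slice gives

$$\vartheta[\sigma_2]-\vartheta[\sigma_1]=\delta S_{12},\qquad S_{12}=-\frac{1}{2\pi^2g^2}\langle\sigma_1-\sigma_2\rangle_{\rm disk}.\tag{1.3}$$

So the disk partition function between two times is Hamilton's principal function. This is the time dependent form of the relation between mass and action.

In the last section we apply the same reasoning to a trace with one string field. This yields Ellwood's formula [12] for any regular solution describing a D-brane. With a theorem of Baba and Ishibashi [13], it yields Sen's formula [14] for the energy, whether or not the solution is localized.

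The derivations use worldsheet and star algebra identities, as is usual in SFT. They assume a transverse direction and the existence of certain star products, which we specify as we go. We check the convergence needed in section 4 for the lump of [5]. For the general flag state solution [11] it remains an assumption.

#### Conventions

We follow [5]: $\alpha'=1$, the signature is mostly plus, the star product is left handed, commutators are graded, and $\langle c(z_1)c(z_2)c(z_3)\rangle=z_{12}z_{13}z_{23}$. Matter correlators are unnormalized, $\langle1\rangle_{\rm disk}=Z$, and $\mathcal Z=Z/{\rm vol}(X^0)$. Boundary operators on the unit disk are given in the angular coordinate $\theta$. We write $\Omega=\frac12\Omega_{ab}\,\delta\lambda^a\delta\lambda^b$.

## 2 Families of D-branes

The string field $\Psi$ lives on a reference D-brane and has action

$$S=-\frac1{g^2}{\rm Tr}\Big(\frac12\Psi Q\Psi+\frac13\Psi^3\Big).\tag{2.1}$$

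The bulk theory contains a noncompact time coordinate $X^0$ and a noncompact spatial coordinate $Y$ transverse to all D-branes considered. We assume there are no boundary terms at spatial infinity, either because the worldvolume is compact or because the disturbance is localized.

Let $\mathcal O$ be a BRST invariant bulk primary of weight $(0,0)$ which is localized in time. The trace with $\mathcal O$ at the midpoint, placed leftmost in the correlator, obeys

$${\rm Tr}_{\mathcal O}[A,A']=0,\qquad {\rm Tr}_{\mathcal O}(Q_\Psi A)=0,\qquad Q_\Psi=Q+[\Psi,\,\cdot\,].\tag{2.2}$$

A *family of D-branes* is a family of conformal boundary conditions whose parameters are couplings of a renormalized local boundary interaction. Thus

$$\partial_a\langle\cdots\rangle=-\int d\theta\,\langle V_a(\theta)\cdots\rangle,\tag{2.3}$$

where $V_a$ is a matter primary of weight one. Applying (2.3) twice defines $V_a(\theta_1)V_b(\theta_2)$ as a distribution. It is symmetric under exchange of the two insertions, and its contact terms obey power counting. At one point in section 4 we also assume that its OPE contains no operator of weight $\le-1$. This holds for the moduli of unitary theories, the homogeneous rolling tachyon, and all examples in section 5.

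We need to differentiate string fields whose state space depends on $\lambda$. A string field is prepared by a path integral over a piece of worldsheet. Let $\nabla_a$ differentiate this path integral without touching the test state. It varies the insertions and adds $-\int V_a$ along the boundary. This is the familiar connection of [15, 16]. Star products and traces glue worldsheets without adding boundary, so

$$\nabla_a(AA')=(\nabla_aA)A'+A\nabla_aA',\qquad \partial_a{\rm Tr}_{\mathcal O}A={\rm Tr}_{\mathcal O}\nabla_aA.\tag{2.4}$$

Since $QV_a=\partial(cV_a)$, the BRST variation of the added integral leaves a term at each endpoint of the string:

$$[\nabla_a,Q]A=[u_a,A],\qquad u_a=cV_a.\tag{2.5}$$

At each endpoint $u_a$ refers to the D-brane attached there. It vanishes if that D-brane does not depend on $\lambda$. In the $KBc$ algebra, where $QB=K$, $Qc=cKc$ and $[B,c]=1$, we have

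$$\nabla_aK=V_a,\qquad\nabla_aB=\nabla_ac=0.\tag{2.6}$$

For a family generated by a spacetime symmetry, $\nabla_a$ is the integral of the conserved current along the string, like the translation and boost generators in [5].

The identity-like field $u_a$ can be traded for the Fock state $\hat u_a=e^{-K/2}u_ae^{-K/2}=cV_a(0)|0\rangle$. Define

$$\Lambda_a=\beta u_a-e^{-K/2}u_a\beta,\qquad\beta=B\int_0^{1/2}ds\,e^{-sK}.\tag{2.7}$$

Since $Q\beta=1-e^{-K/2}$, we have $Q\Lambda_a=u_a-\hat u_a$. Therefore $D_a=\nabla_a+[\Lambda_a,\,\cdot\,]$ also satisfies (2.4), and

$$[D_a,Q]A=[\hat u_a,A].\tag{2.8}$$

Next we say what it means for a solution to represent a D-brane. A solution $\Psi$ *describes* a target D-brane if there are stretched string fields $\Sigma,\overline\Sigma$ of ghost number $0$, and fields $h,h_*$ of ghost number $-1$, such that

$$Q\Sigma+\Psi\Sigma=0,\qquad Q\overline\Sigma-\overline\Sigma\Psi=0,\tag{2.9a}$$

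$$\Sigma\overline\Sigma=1-Q_\Psi h,\qquad\overline\Sigma\Sigma=1-Qh_*.\tag{2.9b}$$

To motivate this, place the target on top of the condensed reference D-brane. If the two are the same object, the system has $U(2)$ gauge symmetry, and its ghost number zero cohomology contains the $2\times2$ matrices. The fields $\Sigma,\overline\Sigma$ represent the off-diagonal matrix units, and (2.9b) is their multiplication table.

The definition is gauge invariant. If the target is empty, it says that $h$ is a homotopy operator, as for the tachyon vacuum [17]. It is modeled on the flag state solution [11], which satisfies it with $h_*=0$. We do not assume that $\Psi$ is gauge equivalent to that solution.

Suppose now that all the data in (2.9) depend differentiably on $\lambda$. For later use we allow the reference D-brane to vary as well, and label the two D-branes by $0$ and $*$. Applying $D_a$ to the equation of motion shows that

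$$\phi_a=D_a\Psi+\hat u_a^0\tag{2.10}$$

is $Q_\Psi$-closed. If the reference is fixed, $\phi_a=\partial_a\Psi$. Applying $D_a$ to the first equation in (2.9a) gives

$$(Q+\Psi)D_a\Sigma+\phi_a\Sigma-\Sigma\hat u^*_a=0.\tag{2.11}$$

Multiply from the left by $\overline\Sigma$ and use (2.9). The result is

$$\overline\Sigma\phi_a\Sigma=\hat u_a^*-Q\big(h_*\hat u^*_a+\overline\Sigma D_a\Sigma\big).\tag{2.12}$$

A tangent vector to the family of solutions is therefore carried to the corresponding marginal state on the target, with its normalization fixed.

We call the family *regular* if the products in (2.9)–(2.12), and the traces formed from them in sections 3 and 6, exist and obey the axioms of Witten's theory.

## 3 Symplectic structure

As in [5] we take the sigmoid to be a midpoint insertion $\sigma(X^+)$, here with $X^+=X^0+Y$. The function $\sigma$ goes from $0$ in the past to $1$ in the future, and $\dot\sigma$ decays fast enough to make time integrals converge. Since $X^+$ is null,

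$$Q\sigma=c\,\partial\sigma+\bar c\,\bar\partial\sigma\tag{3.1}$$

is an operator to which (2.2) applies. With the reference D-brane fixed, equation (3.9) of [5] reads in components

$$\Omega_{ab}=\frac1{g^2}{\rm Tr}_{Q\sigma}\big(\partial_a\Psi\,\partial_b\Psi\big)=\frac1{g^2}{\rm Tr}_{Q\sigma}(\phi_a\phi_b).\tag{3.2}$$

Both factors are $Q_\Psi$-closed, and $\Sigma\overline\Sigma$ differs from the identity by an exact term. By (2.2) we may insert $\Sigma\overline\Sigma$ after each factor. Cyclicity then gives a trace on the target,

$$\Omega_{ab}=\frac1{g^2}{\rm Tr}_{Q\sigma}\big[(\overline\Sigma\phi_a\Sigma)(\overline\Sigma\phi_b\Sigma)\big].\tag{3.3}$$

Substitute (2.12) in one factor at a time. Each time the exact term multiplies a closed field and drops out. Hence

$$\Omega_{ab}=\frac1{g^2}{\rm Tr}_{Q\sigma}(\hat u^*_a\hat u^*_b).\tag{3.4}$$

This is the correlator (1.1) at $\theta_1-\theta_2=\pi$. Since $\partial(cV_a)$ is BRST exact, the correlator is constant for $0<\theta_1-\theta_2<2\pi$. This proves (1.1) for regular families.

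It is useful to evaluate the ghosts. In the angular coordinate a boundary ghost is $c(w)/(iw)$ at $w=e^{i\theta}$. The correlator of two of them with $c$ at the origin is therefore $e^{i\theta_2}-e^{i\theta_1}$, and with $\bar c$ it is the complex conjugate. Define

$$N(\theta)=e^{i\theta}\partial\sigma(0)+e^{-i\theta}\bar\partial\sigma(0),\tag{3.5}$$

the derivative of the sigmoid at the origin in the direction $\theta$. For any matter insertions,

$$\big\langle Q\sigma(0)\,c(\theta_1)c(\theta_2)\cdots\big\rangle=\big\langle\big(N(\theta_2)-N(\theta_1)\big)\cdots\big\rangle.\tag{3.6}$$

Then (1.1) becomes

$$\Omega_{ab}=\frac1{g^2}\Big\langle\big(N(\theta_2)-N(\theta_1)\big)V_a(\theta_1)V_b(\theta_2)\Big\rangle,\qquad\theta_1\ne\theta_2.\tag{3.7}$$

## 4 Symplectic potential

We turn to the intertwining solution. Write the simple tachyon vacuum [18], on either D-brane, as

$$T=c(1+K)Bc\,H=cH+Q(BcH),\qquad H=\frac1{1+K}.\tag{4.1}$$

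The form used in [5] differs by conjugation with $\sqrt H$, which does not affect the traces below. The solution is [10, 11]

$$\Psi=T+\psi,\qquad\psi=\Sigma\chi\overline\Sigma,\qquad\chi=\varphi-T,\tag{4.2}$$

where $Q_T\Sigma=Q_T\overline\Sigma=0$ and $\overline\Sigma\Sigma=1$. We have included an arbitrary solution $\varphi$ of the target SFT, so that all open string excitations of the target are allowed. The parameters $\lambda^a$ may change the boundary condition, $\varphi$, or both.

The expression (3.2) is now singular, because the integrals of $V_a$ and $V_b$ meet where the boundary condition changing operators collide [5]. We separate them with a strip, $\psi_\epsilon=\psi\, e^{-\epsilon K}$, and define

$$\Omega^\epsilon_{ab}=\frac1{g^2}{\rm Tr}_{Q\sigma}(\partial_a\psi_\epsilon\,\partial_b\psi_\epsilon),\qquad\Theta_a^\epsilon=\frac1{2g^2}{\rm Tr}_{Q\sigma}(\psi_\epsilon\,\partial_a\psi_\epsilon).\tag{4.3}$$

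Cyclicity gives $\Omega^\epsilon=\delta\Theta^\epsilon$ for every $\epsilon>0$, without the equation of motion. But $\Theta^\epsilon$ contains only one marginal operator.

Our assumption in this section is that products with a *single* derivative have limits as $\epsilon\to0$, locally uniformly in $\lambda$, and that the limits obey the usual algebra. Products of this kind are also used in [5, 8]. By Stokes' theorem the flux of $\Omega^\epsilon$ through any compact surface in phase space then converges, and in this sense

$$\Omega=\delta\Theta,\qquad\Theta=\lim_{\epsilon\to0}\Theta^\epsilon.\tag{4.4}$$

Let us check the convergence for the lump of [5]. There $\psi=-c(1+K)\,s\,BH\,\bar s\,(1+K)cH$, where $s,\bar s$ are the weight zero twist fields. In (4.3), what lies between $\bar s$ of one factor and $s$ of the other is

$$\begin{aligned}(1+K)cHe^{-\epsilon K}c(1+K)={}&(1-\partial_\epsilon)\big(ce^{-\epsilon K}c\big)-ce^{-\epsilon K}\partial c\\&+\partial c\,e^{-\epsilon K}c-\partial c\,He^{-\epsilon K}\partial c.\end{aligned}\tag{4.5}$$

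The derivative $\partial_\epsilon$ is compensated by $c(\epsilon)c(0)=O(\epsilon)$. As the Neumann segment shrinks, the twist fields fuse to the identity with corrections of order $\epsilon$. If the integrated marginal operator joins them, the cluster is odd under reflection of the lump's Dirichlet coordinate. Its lowest operator has weight one, so this region contributes at most $O(\epsilon\log\epsilon)$. No matter channel has negative weight and the Schwinger integrals are exponentially damped. Thus $\Theta^\epsilon$ converges.

For the lump the convergence of $\Omega^\epsilon$ is even pointwise. The step in [5] from the indeterminate mass formula (3.23) to the one-derivative formula (4.11) uses only the Poincaré algebra, time independence and spatial falloff. It therefore holds exactly for $\psi_\epsilon$. The regulated mass has a finite limit, and no subtraction is needed.

We now compute $\Theta$ in general, dropping the index $a$ and the subscript $Q\sigma$. The intertwining fields cancel by the manipulation used in [8] for time translations. Set $\mathcal A=\overline\Sigma\nabla\Sigma=-(\nabla\overline\Sigma)\Sigma$. Then

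$$2g^2\Theta={\rm Tr}\big[\chi(\nabla\chi+\mathcal A\chi-\chi\mathcal A)\big]={\rm Tr}(\chi\nabla\chi)-2\,{\rm Tr}(\chi^2\mathcal A).\tag{4.6}$$

Differentiating $Q_T\Sigma=0$ with (2.5) gives $Q_T\nabla\Sigma=\Sigma(u+\nabla T)$, and so $Q_T\mathcal A=u+\nabla T$. Also $Q_T\chi=-\chi^2$. The vanishing of ${\rm Tr}\,Q_T(\chi\mathcal A)$ therefore says

$${\rm Tr}(\chi^2\mathcal A)=-{\rm Tr}\big[\chi(u+\nabla T)\big].\tag{4.7}$$

It follows that $2g^2\Theta={\rm Tr}[(\varphi-T)(\nabla\varphi+\nabla T+2u)]$, or

$$\Theta=\vartheta+\frac1{g^2}{\rm Tr}\Big(\varphi u+\frac12\varphi\nabla\varphi\Big)+\frac1{2g^2}\,\partial\,{\rm Tr}(\varphi T),\tag{4.8}$$

$$\vartheta=-\frac1{2g^2}{\rm Tr}\big(T\nabla T+2Tu\big).\tag{4.9}$$

The last term in (4.8) is exact. At fixed boundary condition the rest is the symplectic potential of the target SFT, as expected from the background independence shown in [11]. The change of boundary condition contributes $\vartheta$ and the mixed term ${\rm Tr}(\varphi u)$. From now on we set $\varphi=0$.

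By (2.6), $\nabla T=uH-TVH$. The exact part of $T$ in (4.1) drops out against closed fields, so

$${\rm Tr}(Tu)={\rm Tr}(cHu)=0,\qquad{\rm Tr}(TuH)={\rm Tr}(cHuH),\tag{4.10}$$

where we used $uc=0$. For the remaining term use $-T^2=(Qc)H$ and $QV=[1+K,u]$:

$$-{\rm Tr}(T^2VH)={\rm Tr}\big(cH(QV)H\big)={\rm Tr}(cuH-cHu)=0.\tag{4.11}$$

Therefore

$$\vartheta=-\frac1{2g^2}{\rm Tr}(cHuH).\tag{4.12}$$

For a translation, $V=\partial X^1/(i\pi)$, this agrees with the direct $KBc$ calculation leading to equation (4.30) of [5].

Expand each $H$ in wedge states, with widths $\alpha_1,\alpha_2$. Put $L=\alpha_1+\alpha_2$ and $\theta=2\pi\alpha_1/L$. The measure is $\frac L{2\pi}dL\,d\theta$, and mapping $c$ to the disk gives another factor $\frac L{2\pi}$. By (3.6),

$${\rm Tr}(cHuH)=\int_0^\infty dL\,\frac{L^2e^{-L}}{4\pi^2}\int_0^{2\pi}d\theta\,\big\langle\big(N(0)-N(\theta)\big)V(0)\big\rangle=\frac1\pi\langle N(0)V(0)\rangle.\tag{4.13}$$

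Using rotation invariance we arrive at (1.2):

$$\vartheta_a=-\frac1{2\pi g^2}\langle N(\theta)V_a(\theta)\rangle=-\frac1{4\pi^2g^2}\oint d\theta\,\langle N(\theta)V_a(\theta)\rangle.\tag{4.14}$$

Section 3 does not apply to this solution, so we must still show that $\delta\vartheta$ agrees with (1.1). Differentiating the last expression with (2.3),

$$\partial_a\vartheta_b-\partial_b\vartheta_a=\frac1{4\pi^2g^2}\oint d\theta_1\oint d\theta_2\,\Big\langle\big(N(\theta_2)-N(\theta_1)\big)V_a(\theta_1)V_b(\theta_2)\Big\rangle.\tag{4.15}$$

Away from the diagonal the integrand is the constant in (3.7), and the two integrals cancel the $4\pi^2$. It remains to exclude a contact term, which would be a finite remnant of the logarithmic divergence.

Put $\theta_{1,2}=\theta\pm y/2$. Near $y=0$ the integrand is

$$-2\sin(y/2)\sum_kf^k_{ab}(y)\,\big\langle N'(\theta)\mathcal O_k(\theta)\big\rangle,\tag{4.16}$$

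where $\mathcal O_k$ has weight $h_k$ and the distribution $f^k_{ab}$ scales as $|y|^{h_k-2}$ up to logarithms. If $h_k>0$, then $\sin(y/2)f^k_{ab}$ is less singular than $\delta(y)$ and is an integrable function.

If $h_k\le0$, then $\mathcal O_k$ is annihilated by $L_{n>0}$, because the OPE has no operator of weight $\le-1$. On such operators $Q(c\,\mathcal O)=c\partial c\,(1-L_0)\mathcal O$. The operator $1-L_0$ is invertible on them, even if $L_0$ has Jordan blocks, as it does on powers of $X^0$. By (3.6),

$$\langle N'\mathcal O_k\rangle=\langle Q\sigma\;c\partial c\,\mathcal O_k\rangle=\big\langle Q\sigma\;Q\big(c\,(1-L_0)^{-1}\mathcal O_k\big)\big\rangle=0.\tag{4.17}$$

So there is no contact term, and (1.1) holds for the intertwining solution as well.

Finally we change the time slice. The difference $\rho=\sigma_1-\sigma_2$ is a weight zero primary localized in time. Conformal invariance fixes

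$$\langle\rho(w,\bar w)V_a(\theta)\rangle=C_a\frac{1-|w|^2}{|e^{i\theta}-w|^2}=C_a\big(1+we^{-i\theta}+\bar we^{i\theta}+\cdots\big).\tag{4.18}$$

Equation (4.14) gives $\vartheta_a[\sigma_2]-\vartheta_a[\sigma_1]=C_a/(\pi g^2)$, while (2.3) gives $\partial_a\langle\rho\rangle=-2\pi C_a$. This proves (1.3). The disk partition function thus plays the role of the action, as it does in boundary SFT [19].

## 5 Examples

Split each coordinate on the disk into a part which vanishes on the boundary and the harmonic extension of its boundary value $x^\mu+\sum_{n\ne0}x_n^\mu e^{in\theta}$. The first part of $X^+$ has no contraction with itself or with boundary values, so it can be dropped. With the D-brane at $Y=0$,

$$N(\theta)=\dot\sigma(x^0)\big(x_1^0e^{i\theta}+x_{-1}^0e^{-i\theta}\big).\tag{5.1}$$

For Neumann coordinates $\langle x^\mu_nx^\nu_{-n}\rangle=\eta^{\mu\nu}/n$ for $n>0$. We write $t_\sigma=\int dt\,t\,\dot\sigma(t)$ for the location of the time slice.

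**Sliding D-brane.** Take any static D-brane localized in $X^1$, with rest frame partition function $\mathcal Z$ per unit time. Put it on the trajectory $x(t)=x_0+vt$, and let $\gamma=(1-v^2)^{-1/2}$. In rest frame coordinates $X^0=\gamma(X'^0+vX'^1)$, where $X'^1$ is Dirichlet.

An insertion of $-V(\theta)$ displaces $X'^1$ at the point $\theta$ by $\gamma\,\delta x(X^0)$. It therefore shifts $x_n^0$ by $\gamma^2v\,e^{-in\theta}\delta x(X^0)/2\pi$. The shift of the zero mode in (5.1) gives a multiple of $\int dt\,\ddot\sigma=0$. The partition function per unit $x^0$ is $\mathcal Z/\gamma$, so the modes $n=\pm1$ give $\langle NV\rangle=-\gamma v\mathcal Z\,\delta x(t_\sigma)/\pi$. Hence

$$\vartheta=m\gamma v\,\delta(x_0+vt_\sigma),\qquad\Omega=\delta(m\gamma v)\,\delta x_0,\qquad m=\frac{\mathcal Z}{2\pi^2g^2}.\tag{5.2}$$

For the analytic D0-brane lump this is the result of [5]. By section 3 it holds for every regular lump, since we can boost and translate all the data in (2.9).

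**Motion on moduli space.** Only first derivatives enter (1.1). We may therefore give a static D-brane an infinitesimal velocity along moduli $q^i$, which need not come from a symmetry. Let the marginal operators $W_i$ have normalized two-point function $G_{ij}/(4\sin^2\frac y2)$, where $y=\theta_1-\theta_2$. The velocities couple to $X^0W_i$. From (5.1),

$$\big\langle\big(N(\theta_2)-N(\theta_1)\big)X^0(\theta_1)\big\rangle=4\mathcal Z\sin^2\frac y2.\tag{5.3}$$

Then (3.7) gives, at zero velocity,

$$\Omega=\frac{\mathcal Z}{g^2}\,G_{ij}\,\delta\dot q^i\,\delta q^j.\tag{5.4}$$

The mass matrix of a solution is thus the Zamolodchikov metric of its D-brane. For a translation $G=1/2\pi^2$, and this reduces to the calculation in [7].

**Constant electromagnetic field.** Wrap a D-brane on a torus with fixed magnetic flux, and add the potential $A_i=a_i+e_iX^0$. With the boundary action $-i\oint A_\mu dX^\mu$, the boundary modes have action

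$$\sum_{n>0}n\,x^\nu_{-n}M_{\nu\mu}x_n^\mu,\qquad M=\eta+2\pi F,\qquad F_{0i}=e_i.\tag{5.5}$$

So $\langle x_n^\mu x^\nu_{-n}\rangle=(M^{-1})^{\mu\nu}/n$ and $\mathcal Z=\mathcal Z_{F=0}\sqrt{-\det M}$ [20]. The marginal operator is $-i\,\delta A_i(X^0)\,\partial_\theta X^i$, plus a multiple of $X^0\partial_\theta X^0$ and a constant which make it primary. The contraction of the modes in (5.1) with $-i\partial_\theta X^\mu(\theta)$ is $(M^{-1})^{\mu0}-(M^{-1})^{0\mu}$. The extra terms therefore do not contribute, and

$$\langle NV\rangle=\mathcal Z\big[(M^{-1})^{i0}-(M^{-1})^{0i}\big]\delta A_i(t_\sigma)=\frac1\pi\frac{\partial\mathcal Z}{\partial e_i}\,\delta A_i(t_\sigma).\tag{5.6}$$

We obtain

$$\vartheta=\frac{\partial L_{\rm BI}}{\partial e_i}\,\delta A_i(t_\sigma),\qquad L_{\rm BI}=-\frac{\mathcal Z_{F=0}}{2\pi^2g^2}\sqrt{-\det(\eta+2\pi F)}.\tag{5.7}$$

This is the Born-Infeld canonical momentum to all orders in the electric and magnetic fields.

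We can use this example to test the absence of contact terms. Take a pure electric field, with $E=2\pi e_1$ and $\kappa=1/(1-E^2)$, and evaluate (3.7) directly. Contracting $N(\theta_2)-N(\theta_1)$ with $X^0$ gives $4\kappa\sin^2\frac y2$. The two factors of $-i\partial_\theta X^1$ give $\kappa/(2\sin^2\frac y2)$. The other two Wick pairings cancel, because $\langle X^0\partial_\theta X^1\rangle=i\kappa E$ both at separated points and in the point-split operator. So $g^2\Omega_{e_1a_1}=2\kappa^2\mathcal Z$, in agreement with the derivative of (5.7).

**Traveling waves.** Let $X^1,X^2$ be compact Neumann directions and take $A_2=f(X^0-X^1)$ for any periodic profile $f$. Null waves of this kind are exact backgrounds (see [21]). The combination $X^0-X^1$ has no self-contraction, so it can only contract, once, with (5.1). Every other interaction vertex is proportional to $\oint dX^2=0$, and perturbation theory stops at first order:

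$$\langle NV\rangle=\mathcal Z\;\overline{f'\delta f}\oint dy\,(-2\cos y)\sum_{n>0}2n\cos ny=-4\pi\mathcal Z\;\overline{f'\delta f}.\tag{5.8}$$

The bar denotes the average over $x^1$. With $m$ as in (5.2),

$$\Omega=4\pi^2m\;\overline{\delta f'\,\delta f}.\tag{5.9}$$

On this infinite dimensional phase space the Maxwell symplectic structure is exact, for any amplitude and wavelength.

## 6 Energy of a general solution

For a static solution localized around a Poincaré invariant vacuum, [5] shows that the sliding mass equals the energy above that vacuum, as computed from the action. So (5.2) already determines the action of every regular lump. We now treat solutions which need not be localized, such as the tachyon vacuum.

Let $\mathcal V=c\bar c\,V^{\rm m}$ be an on-shell closed string vertex operator, smeared so that it is localized in time. Define its disk tadpole on a given D-brane by

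$$\mathcal D(\mathcal V)=-{\rm Tr}_{\mathcal V}(ce^{-K})=-\frac1\pi\big\langle\mathcal V(i)\,c(0)\big\rangle_{\rm UHP}.\tag{6.1}$$

Ellwood's conjecture [12] is that ${\rm Tr}_{\mathcal V}\Psi=\mathcal D_*(\mathcal V)-\mathcal D_0(\mathcal V)$. For intertwining solutions it follows from the known value on the analytic tachyon vacuum [10, 11]. We derive it from (2.9) alone.

Apply a one-parameter group of Poincaré transformations to both D-branes and to all fields in (2.9). This gives a family in which the reference D-brane may move. Let $\mathcal V'$ be the variation of $\mathcal V$ under the same transformation. Transforming a string field and the midpoint insertion together leaves the trace unchanged, so

$${\rm Tr}_{\mathcal V}(DA)={\rm Tr}_{\mathcal V}(\nabla A)=-{\rm Tr}_{\mathcal V'}A.\tag{6.2}$$

Take $A=ce^{-K}$. By (2.6),

$$\mathcal D(\mathcal V')=-\int_0^1ds\,{\rm Tr}_{\mathcal V}\big(c\,e^{-sK}Ve^{-(1-s)K}\big)=-{\rm Tr}_{\mathcal V}\,\hat u.\tag{6.3}$$

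The second equality holds because the ghost and matter correlators are separately rotation invariant, so the integrand does not depend on $s$.

Now repeat the argument of section 3 with a single factor. Inserting $\Sigma\overline\Sigma$ and using (2.12),

$${\rm Tr}_{\mathcal V}\big(D\Psi+\hat u^0\big)={\rm Tr}_{\mathcal V}\big(\overline\Sigma\phi\Sigma\big)={\rm Tr}_{\mathcal V}\,\hat u^*.\tag{6.4}$$

With (6.2) and (6.3) this reads

$${\rm Tr}_{\mathcal V'}\Psi=\mathcal D_*(\mathcal V')-\mathcal D_0(\mathcal V').\tag{6.5}$$

Ellwood's formula therefore holds for every vertex operator which is a Poincaré variation. This includes all wave packets with nonzero momentum along $Y$, since each is the $Y$ derivative of another. Operators dressed with such momentum are used in [22] to reconstruct the boundary state.

To reach the energy, suppose both D-branes are static and consider

$$\mathcal V_f=\frac1{\pi i}\,c\bar c\,\partial X^+\bar\partial X^+f(X^+),\qquad\int dx\,f(x)=1,\tag{6.6}$$

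with $f$ rapidly decaying. This is on shell because $X^+$ is null. A boost along $Y$ rescales $X^+$, so

$$\mathcal V_f'=\mathcal V_{\tilde f},\qquad\tilde f=2f+xf',\qquad\int dx\,\tilde f(x)=1.\tag{6.7}$$

In a static correlator energy conservation selects the zero frequency mode of $\tilde f$. In the upper half plane $\langle c(i)c(-i)c(0)\rangle=2i$, and the normalized one-point functions of $\partial X^0\bar\partial X^0$ and $\partial Y\bar\partial Y$ at $i$ both equal $-\frac18$. Hence

$$\mathcal D(\mathcal V_{\tilde f})=-\frac1\pi\cdot\frac{2i}{\pi i}\cdot\Big(-\frac14\Big)\mathcal Z=\frac{\mathcal Z}{2\pi^2}.\tag{6.8}$$

Assume that $\Psi$ is built from surface states whose insertions involve neither $X^0$ nor $Y$. Then the cross terms in $\partial X^+\bar\partial X^+$ vanish, and the two diagonal terms contribute equally. So

$${\rm Tr}_{\mathcal V_{\tilde f}}\Psi=\frac{{\rm Tr}_{\mathcal V_{00}}\Psi}{{\rm vol}(X^0)},\qquad\mathcal V_{00}=\frac2{\pi i}\,c\bar c\,\partial X^0\bar\partial X^0.\tag{6.9}$$

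Baba and Ishibashi [13] proved that the right hand side is $g^2$ times the energy $\mathcal E=-S/{\rm vol}(X^0)$, for static solutions without $X^0$ insertions which meet their regularity conditions. For these solutions (6.5) and (6.8) give

$$\mathcal E=\frac{\mathcal Z_*-\mathcal Z_0}{2\pi^2g^2}.\tag{6.10}$$

This is Sen's formula [14], obtained without the explicit form of $\Psi$. In particular, take the target to be empty. Then any such solution which admits a homotopy operator has energy exactly equal to minus the mass of the reference D-brane.
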